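\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\skw}{\operatorname{skew}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Large Time Existence for Thin Vibrating Plates\\ with Large and Ill-Prepared Data}
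\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider three-dimensional nonlinear elastodynamics in a periodic plate of thickness $h$ with traction-free faces, for displacements of order $h^{1+\theta}$. Abels, Mora and M\"uller obtained strong solutions on bounded intervals of the bending time scale for well-prepared data if $\theta>0$, and for small well-prepared data in the von K\'arm\'an case $\theta=0$. We remove the preparation from their theorem. We remove the preparation and the smallness together if the wave speeds across the plate are non-resonant, which for isotropic materials excludes only countably many Poisson ratios. For well-prepared data of any size we show that the lifespan is at least a negative power of $h$. For isotropic materials it is at least $h^{-1/2+\delta}$ when $\theta=0$, and it tends to infinity for all $\theta>-1/5$. For general materials the corresponding values are $h^{-1/3+\delta}$ and $\theta>-1/7$.
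\end{abstract}

\noindent{\bf Key words:} nonlinear elastodynamics, von K\'arm\'an plate, lifespan, ill-prepared data, averaging, Strichartz estimates

\noindent{\bf AMS-Classification:} Primary: 74B20, Secondary: 35B25, 35L72, 74H20, 74K20

\section{Introduction}

This paper is about the time for which a thin plate, governed by three-dimensional nonlinear elasticity, vibrates without forming singularities.

We first describe the scaling. In the static theory, loads of order $h^\alpha$ on a plate of thickness $h$ lead to Kirchhoff's theory for $\alpha=2$, to a constrained theory for $2<\alpha<3$, to von K\'arm\'an's theory for $\alpha=3$ and to the linear theory for $\alpha>3$; see Friesecke, James and M\"uller \cite{FJM}. Put $\theta=\alpha-3$ and rescale the plate to $\Omega=(\R/2L\Z)^2\times J$, $J=(-\frac12,\frac12)$. Let $t$ be $h$ times the physical time, so that bending vibrations have periods of order one. With $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$ and stored energy $W$, the displacement solves
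\begin{equation}\label{eq:main}
\begin{gathered}
\partial_t^2u_h-\frac1{h^2}\Div_hDW(I+\nabla_hu_h)=h^{1+\theta}f_h\quad\text{in }\Omega,\\
DW(I+\nabla_hu_h)e_3|_{x_3=\pm\frac12}=0,\qquad (u_h,\partial_tu_h)|_{t=0}=(u_{0,h},u_{1,h}).
\end{gathered}
\end{equation}
The natural sizes are $h^{1+\theta}$ for $\partial_tu_h$ and $h^{2+\theta}$ for the strain. We write $T_h$ for the lifespan of the strong solution.

Abels, Mora and M\"uller \cite[Theorem 3.1]{AMM} proved that $T_h>T$ for any given $T$ and small $h$ if $\theta>0$, and also if $\theta=0$ and the data are small in terms of $T$. Their data are \emph{well prepared}: the derivatives $\partial_t^ju_h|_{t=0}$, $j\le4$, must all be $O(h^{1+\theta})$. This is restrictive, because \eqref{eq:main} also carries in-plane waves of frequency $h^{-1}$ and thickness oscillations of frequency $h^{-2}$. We improve their theorem in three ways.
\begin{enumerate}
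\item Without preparation, $T_h\ge ch^{-\theta}/M$ for data of size $M$, all $\theta>-1$ and small $h$. In particular the physical lifespan $T_h/h$ tends to infinity for every $\alpha>2$.
\item For $\theta=0$ we have $T_h\to\infty$ with neither preparation nor smallness, if the material is non-resonant. For resonant materials it suffices that the initial thickness oscillations tend to zero, at any rate.
\item For well-prepared data of any size and every material, $T_h\ge h^{-\kappa}$ with an explicit $\kappa>0$. This extends beyond the von K\'arm\'an scaling: to $\alpha>14/5$ for isotropic materials and to $\alpha>20/7$ in general.
\end{enumerate}
The strongest statement one could hope for is that $T_h\to\infty$ for all $\theta>-1$, all materials and unprepared data; for $\theta\le-1$ this is false (Remark~\ref{rem:upper}). We do not reach that statement, and we do not claim that our exponents are optimal.

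Convergence of solutions of \eqref{eq:main} to the dynamic von K\'arm\'an equations, assuming that they exist, was proved in \cite{AMM2}. See Cianci and Schmidt \cite{CS} for rods, and Buchberger and Schmidt \cite{BS} for atomistic models. Abels and Ameismeier \cite{AA} carried the existence theorem of \cite{AMM} over to rods, for well-prepared data and $\theta\ge1$. Global regularity for the von K\'arm\'an equations themselves is classical, see e.g.\ \cite{KS,FHLT}.

We now indicate the ideas. In \cite{AMM} smallness makes the second variation of the energy coercive. For large data it is not coercive, since a compressed plate can buckle. We write the equations in a frame that follows the mean rotation of the plate, a dynamic version of the approximating rotations of \cite{FJM}. Then all nonlinear terms are quadratic in quantities of the size of the strain, which gives the first result.

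For the second result we average over the fast oscillations, following Schochet \cite{Sch}. The use of non-resonance to obtain long lifespans for large data is familiar from rotating fluids \cite{BMN}. At $\theta=0$ a plane wave with the amplitude and wavelength of a thickness oscillation would, in an unbounded medium, typically break at a time $t$ of order one. However, reflection at a free face reverses the steepening, as is known in nonlinear acoustics \cite{VB}. Here this appears as a parity rule for the interactions. The averaged problem is then triangular: the deflection solves the von K\'arm\'an equation, the in-plane waves keep their energy, and the thickness modes obey linear estimates.

For the third result we prove polynomial growth of higher norms, uniformly in $h$. The model is the theory of the nonlinear Schr\"odinger equation on tori, due to Bourgain \cite{Bo93,Bo96}, and in particular the modified energies built from time derivatives by Planchon, Tzvetkov and Visciglia \cite{PTV}. We find such an energy for the three-dimensional system. Its worst terms are quartic in the deflection, and we control them by the null structure of the membrane stress and an $L^4$ Strichartz estimate.

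Section~\ref{sec:pre} contains Korn inequalities and two plate identities. The main results are stated in Section~\ref{sec:results}. Ill-prepared data are treated in Sections~\ref{sec:frame} and~\ref{sec:avg}, and polynomial lifespans in Section~\ref{sec:poly}. The appendix recalls the local theory.

\section{Notation and Preliminaries}\label{sec:pre}

As in \cite{AMM}, $W$ is smooth near $I$ and frame invariant, $DW(I)=0$, and $\CC=D^2W(I)$ is positive definite on symmetric matrices. Then $\CC$ vanishes on skew matrices and
\[
W(F)=\widehat W(G),\quad G=\tfrac12(F^TF-I),\qquad DW(F)=FS,\quad S=D\widehat W(G)=\CC G+O(|G|^2).
\]
A prime denotes the first two components of a vector or the upper left $2\times2$ block of a matrix. Such objects are extended by zero when necessary. We write $a\odot b=\sym(a\otimes b)$ and $e(z)=\sym\nabla z$. For $a,b\in\R^2$ and symmetric $Q\in\R^{2\times2}$ let
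\[
\Lambda(a)=e_3\otimes a-a\otimes e_3,\quad \widehat Q=Q+(\tr Q)e_3\otimes e_3,\quad\text{so that}\quad\sym\big(\Lambda(a)^T\Lambda(b)\big)=\widehat{a\odot b}.
\]
The acoustic tensor $\mathsf Aa=\CC(a\otimes e_3)e_3$ on $\R^3$ is positive definite. Its eigenvalues are $c_1^2,c_2^2,c_3^2$ with $c_i>0$. There is a unique linear map $Q\mapsto\mathsf c(Q)\in\R^3$ for which $\iota(Q)=Q+\mathsf c(Q)\odot e_3$ satisfies $\CC\iota(Q)e_3=0$. The map $\CC_2Q=\CC\iota(Q)$ is positive definite on symmetric $2\times2$ matrices, and
\[
p(\xi)=\big(\tfrac1{12}\CC_2(\xi\otimes\xi):\xi\otimes\xi\big)^{1/2}
\]
is the frequency of bending waves.

We mostly work in the slab $\Sigma=\T\times J$, $\T=(\R/2Lh^{-1}\Z)^2$, with
\[
s=t/h^2,\qquad u(x,s)=h^{-1}u_h(hx',x_3,h^2s),\qquad g(x,s)=h^{4+\theta}f_h(hx',x_3,h^2s).
\]
Then $F=I+\nabla u$ corresponds to $I+\nabla_hu_h$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:weak}
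(u_{ss}-g,\varphi)+(FS,\nabla\varphi)=0\qquad\text{for all }\varphi\in H^1(\Sigma)^3 .
\end{equation}
Here $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Sigma)$ and $\|\cdot\|_q$ to $L^q(\Sigma)$. Functions on $\T$ are viewed as functions on $\Sigma$. Constants in $\ls$ never depend on $h$. We put $\ell=1+|\log h|$, and $a\la b$ means $a\ls\ell^Cb$ with an absolute constant $C$.

With $\|\varphi\|_{H^{1,0}}=\|(\varphi,\nabla'\varphi)\|$ we have
\begin{gather}
\|\varphi\|_4\ls\|\varphi\|_{H^1},\qquad\|\varphi\psi\|\ls\|\varphi\|_{H^1}\|\psi\|_{H^{1,0}},\qquad\|\varphi\|_\infty\ls\|(\varphi,\nabla\varphi)\|_{H^{1,0}},\label{eq:emb}\\
\|\nabla z\|\le\tfrac12k_0\big(\|e(z)\|+\|z\|\big)\quad\text{for some }k_0\ge1.\label{eq:korn2}
\end{gather}
On a box of fixed size, and on $\Omega$, these are the embeddings of \cite[Section 2]{AMM} and Korn's second inequality. Summing over boxes gives them on $\Sigma$, uniformly in $h$. The last norm in \eqref{eq:emb} even controls a H\"older norm, since it controls the norms of $C(\bar J;H^{3/2})$ and $C^{1/2}(\bar J;H^1)$.

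We call a function on $\T$ \emph{band-limited} if its frequencies satisfy $|\xi|\le4k_0$. For such functions
\begin{equation}\label{eq:band}
\|\varphi\|_\infty\ls h\|\varphi\|+\ell\|\nabla\varphi\|,\qquad\big\||D|^{-1}\varphi\big\|\ls\ell\|\varphi\|_1,\qquad\|\varphi\|_4^2\ls\|\varphi\|\big(h\|\varphi\|+\|\nabla\varphi\|\big),
\end{equation}
where $|D|^{-1}$ annihilates constants. We also use Bernstein's inequality $\|\varphi\|_q\ls\lambda^{1-2/q}\|\varphi\|$, $q\ge 2$, for frequencies $|\xi|\le\lambda$, $\lambda\ge h$.

Fix a smooth even function $\chi$, $0\le\chi\le1$, equal to $1$ for $|\xi|\le k_0$ and to $0$ for $|\xi|\ge2k_0$. Set
\[
\bar\varphi=\int_J\varphi\,dx_3,\qquad\av\varphi=\int_J6(\tfrac14-x_3^2)\varphi\,dx_3,\qquad\Pi\varphi=\chi(D)\av\varphi .
\]
Then $\Pi$ is bounded on $L^2$ and $L^\infty$. Since $\av{\partial_3\varphi}=12\,\overline{x_3\varphi}$, also $\Pi\nabla$ is bounded on $L^2$. The seminorm
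\[
[z]=\|(1-\Pi)\nabla z\|+\|\nabla\Pi\nabla z\|\ \simeq\ \|\nabla z-\av{\nabla z}\|+\|\min(1,|D|)\nabla z\|
\]
measures $\nabla z$ up to a slowly varying matrix. For scalar $\varphi$ on $\T$ let
\[
\cK\varphi=\varphi e_3-x_3\nabla\varphi-\tfrac12x_3^2\,\mathsf c(\nabla^2\varphi),\qquad\text{so that}\qquad e(\cK\varphi)=-x_3\,\iota(\nabla^2\varphi)+O(|\nabla^3\varphi|),
\]
and let $\cK^*$ be the formal adjoint of $\cK$.

\begin{lemma}\label{lem:korn}
Let $z\in H^1(\Sigma)^3$.
\begin{enumerate}
\item[(a)] If $e(z)=E^1+E^2$ with $E^2$ independent of $x_3$, then $[z]\ls\|E^1\|+\|\nabla E^2\|$.
\item[(b)] The function $v=\chi(D)\cK^*z$ satisfies
\[
\|v\|\ls\|z\|,\qquad\|v-\Pi z_3\|+\|\nabla^2v\|\ls[z],\qquad\|\nabla z-\Lambda(\nabla v)\|\ls\|e(z)\|.
\]
In particular $\|\nabla z\|\ls\|e(z)\|+h^{-1}[z]$.
\item[(c)] If $z\in H^2$, $\cT\in H^1(\Sigma)^{3\times3}$ and $\cT e_3=0$ on $\partial\Sigma$, then
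\[
\|\nabla^2z\|\ls[z]+\|\Div\cT\|+\|\nabla(\cT-\CC\nabla z)\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Different tangential frequencies can be treated separately. For $|\xi|>k_0$ the last term of \eqref{eq:korn2} is absorbed, so $\|\nabla z\|\ls\|e(z)\|$ there.

(a) It remains to consider $|\xi|\le k_0$. Let $d$ be the right-hand side and $E=e(z)$. Then $\|E-\av E\|+\|\nabla'E\|\ls d$. For $\alpha=1,2$ we have
\[
\partial_3\partial_\alpha z_3=\partial_\alpha E_{33},\qquad\partial_3(\partial_1z_2-\partial_2z_1)=2(\partial_1E_{23}-\partial_2E_{13}),
\]
so $\|\nabla z-\av{\nabla z}\|\ls d$ by Poincar\'e's inequality on $J$. The identity $\partial_j\partial_kz_i=\partial_jE_{ik}+\partial_kE_{ij}-\partial_iE_{jk}$ expresses $\nabla'^2z'$ and $\av{\nabla'^2z_3}$ through $\nabla'E$ and $\overline{x_3E}$. Hence $\|\nabla'\nabla z\|\ls d$.

(b) The first bound is clear. After an integration by parts, $\cK^*z-\av{z_3}$ is a sum of integrals of $\nabla z$ against odd weights in $x_3$ and of integrals of $\nabla'^2z$. This gives the second bound, and with (a) it gives $\|\nabla'z_3-\nabla v\|\ls\|e(z)\|$. Korn's inequality on $\T$ bounds $\nabla'z'$, and $\partial_3z$ is determined by $\nabla'z_3$ and $e(z)$. The last claim follows from $\|\nabla v\|\ls h^{-1}\|\nabla^2v\|$.

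(c) For $|\xi|\le k_0$ we have $\|\nabla'\nabla z\|\ls[z]$. For $|\xi|>k_0$ we use Korn's inequality and
\[
(\CC\nabla\nabla'z,\nabla\nabla'z)=(\Div\cT,\Delta'z)-(\nabla'(\cT-\CC\nabla z),\nabla'\nabla z).
\]
Finally $\mathsf A\partial_3^2z=\Div\CC\nabla z+O(|\nabla'\nabla z|)$.
\end{proof}

For a solution $u$ of \eqref{eq:weak} we use throughout the notation
\[
B=\Pi\nabla u,\qquad b=\nabla u-B,\qquad v=\chi(D)\cK^*u,\qquad w=(\Pi u',v).
\]
Part (a) will be applied with $E^2=-\frac12B^TB$ to
\begin{equation}\label{eq:split}
e(u)=G-\tfrac12(B^Tb+b^T\nabla u)-\tfrac12B^TB .
\end{equation}

For a symmetric $2\times2$ field $Q$ on $\T$ let $\zeta(Q)$ be the mean-free solution of $\Div\CC_2(Q-e(\zeta))=0$. Put
\[
PQ=\CC_2\big(Q-e(\zeta(Q))\big),\qquad\mathsf d(Q)=(\tr Q)e_3-\mathsf c(\CC_2^{-1}PQ),\qquad\Phi Q=\zeta(Q)+x_3\mathsf d(Q).
\]
The operator $P$ is a bounded, symmetric, nonnegative Fourier multiplier. It annihilates symmetric gradients, and $\Div PQ=0$. The $L^\infty$ bound in the next lemma is the periodic form of the sharp regularity of the Airy function \cite{FHLT}.

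\begin{lemma}\label{lem:null}
Let $Q=\nabla\varphi\odot\nabla\psi$. Then $PQ=-P(\varphi\nabla^2\psi)$ and $\|PQ\|_\infty\ls\|\nabla^2\varphi\|\|\nabla^2\psi\|$. If $\varphi,\psi$ have frequencies $|\xi|\le2k_0$, then
\[
\|\Phi Q\|\la\|\varphi\|\|\nabla^2\psi\|,\qquad\|Q\|\la\|\nabla\varphi\|\|\nabla^2\psi\|,\qquad\|\nabla Q\|\la\|\nabla^2\varphi\|\|\nabla^2\psi\|.
\]
\end{lemma}

\begin{proof}
We have $Q=e(\varphi\nabla\psi)-\varphi\nabla^2\psi$, and the same with $\varphi,\psi$ exchanged. So the bilinear symbol of $PQ$ is $O(\min(|\xi|,|\eta|)^2)$. Let $\varphi_\lambda$ be the part of $\varphi$ in the dyadic shell $|\xi|\simeq\lambda$. The moduli of its Fourier coefficients have sum $O(\lambda^{-1}\|\nabla^2\varphi_\lambda\|)$. Thus
\[
\|PQ\|_\infty\ls\sum_{\lambda,\lambda'}\min(\lambda/\lambda',\lambda'/\lambda)\|\nabla^2\varphi_\lambda\|\|\nabla^2\psi_{\lambda'}\|\ls\|\nabla^2\varphi\|\|\nabla^2\psi\|.
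\]
The other bounds follow from the same decomposition of $Q$ and from \eqref{eq:band}, which gives $\|\nabla\psi\|_\infty\la\|\nabla^2\psi\|$ and $\|\zeta(\varphi\nabla^2\psi)\|\la\|\varphi\nabla^2\psi\|_1$.
\end{proof}

We write $\cR[X]$ for the image of $X$ under a time-independent linear map that is bounded, uniformly in $h$, from $L^1(\Sigma)+L^2(\Sigma)$ to $L^2(\T)$.

\begin{lemma}\label{lem:plate}
Let $u$ be a strong solution of \eqref{eq:weak} and $\sigma=\frac12P(\nabla w^T\nabla w)$. For band-limited $Q$ and $\varphi$, and with $\tilde\varphi=\chi(D)\varphi$,
\begin{align}
(S,\widehat Q)&=(\sigma,Q)-(u_{ss}-g,\Phi Q)+(r^1,Q)+(r^2,\nabla Q),\label{eq:memb}\\
(v_{ss}+p(D)^2v,\varphi)&=-(S,\nabla u^T\Lambda(\nabla\tilde\varphi))+(g,\cK\tilde\varphi)+(r^3,\nabla^2\varphi)+(r^4,\nabla^3\varphi),\label{eq:bend}
\end{align}
where
\begin{align*}
r^1&=\cR[S-\CC G,\ \nabla u\,S,\ \nabla'u^T\nabla'u-\nabla w^T\nabla w],&r^2&=\cR[S],\\
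r^3&=\cR[S-\CC G,\ \nabla u\,S,\ \nabla u\otimes\nabla^2u],&r^4&=\cR[G,\ v-\Pi u_3].
\end{align*}
\end{lemma}

\begin{proof}
By construction $\widehat Q=e(\Phi Q)+\iota(\CC_2^{-1}PQ)-x_3\sym\nabla\mathsf d(Q)$. We pair each term with $S$. By \eqref{eq:weak} the first gives $-(u_{ss}-g,\Phi Q)-(\nabla u\,S,\nabla\Phi Q)$. In the second we replace $S$ by $\CC G$ and obtain $(G',PQ)$. This equals $\frac12(\nabla'u^T\nabla'u,PQ)$, because $\Div PQ=0$. The third gives $r^2$.

For \eqref{eq:bend} we test \eqref{eq:weak} with $\cK\tilde\varphi$. We have $(u_{ss},\cK\tilde\varphi)=(v_{ss},\varphi)$, and $\nabla\cK\tilde\varphi-\Lambda(\nabla\tilde\varphi)$ contains at least two derivatives of $\varphi$. Up to remainders, $(S,e(\cK\tilde\varphi))$ equals $-(\CC_2\overline{x_3G'},\nabla^2\tilde\varphi)$. Now average the identity
\begin{equation}\label{eq:chris}
\partial_3G_{\alpha\beta}=-\partial_\alpha\partial_\beta u_3-\partial_3u\cdot\partial_\alpha\partial_\beta u+\partial_\alpha G_{\beta3}+\partial_\beta G_{\alpha3}
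\end{equation}
and use $12\,\overline{x_3G'}=\av{\partial_3G'}$. The remainders are bounded on $L^1$ by Bernstein's inequality.
\end{proof}

\section{Long-Time Existence for Thin Plates}
\subsection{Main Results}\label{sec:results}

Let $u_{j,h}$ be the value of $\partial_t^ju_h$ at $t=0$ computed from \eqref{eq:main}. We assume throughout the regularity and compatibility needed for strong solutions:
\begin{gather*}
u_{0,h}\in H^4(\Omega),\qquad u_{1,h}\in H^3(\Omega),\qquad f_h\in W^3_1(0,\infty;L^2)\cap W^1_1(0,\infty;H^2),\\
\|\nabla_hu_{0,h}\|_{L^\infty}\le r_0,\qquad\partial_t^jDW(I+\nabla_hu_h)e_3=0\ \text{ on }\partial\Omega\text{ at }t=0,\quad j=0,1,2.
\end{gather*}
Here $r_0>0$ is a small constant depending on $W$ and $L$. By Theorem~\ref{thm:local} there is a unique maximal solution $u_h\in\bigcap_{j=0}^4C^j([0,T_h);H^{4-j}(\Omega))$. On the force we impose the bound of \cite{AMM}, on the half-line:
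\begin{equation}\label{eq:force}
\max_{|\gamma|\le2}\|\partial_{t,x'}^\gamma f_h\|_{W^1_1(0,\infty;L^2(\Omega))}\le M .
\end{equation}
A force given on a fixed interval $(0,T)$ can be extended, at the cost of a factor in $M$.

Let $e_h(u_h)=\sym\nabla_hu_h$ and $G_h=e_h(u_h)+\frac12\nabla_hu_h^T\nabla_hu_h$. With $Z=(h^2\partial_t,\partial_1,\partial_2)$ we define, at a fixed time,
\[
\|\varphi\|_{(k)}=\sum_{|\gamma|\le k}\|Z^\gamma\varphi\|_{L^2(\Omega)},\quad\tn\varphi=\|\varphi\|_{(3)}+\|\partial_3\varphi\|_{(2)},\quad N_h(t)=\tn{(\partial_tu_h,h^{-1}G_h,\nabla_hu_h)}.
\]
Each time derivative may thus cost a factor $h^{-2}$. We call $W$ \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
c_in_1+c_jn_2\ne c_kn_3\quad\text{for all }i,j,k\text{ and all integers }n_1,n_2,n_3\ge1\text{ with odd sum.}
\end{equation}
For isotropic $W$ this means that the ratio of the longitudinal and the shear speed is not a quotient of two integers of different parity. It holds for $W=\operatorname{dist}^2(\cdot,SO(3))$, where the ratio is $\sqrt2$.

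\begin{theorem}[Ill-prepared data]\label{thm:A}
Assume \eqref{eq:force} and $N_h(0)\le Mh^{1+\theta}$.
\begin{enumerate}
\item[(i)] There are $c,C>0$, depending only on $W$ and $L$, such that for $0<h\le1$ and $Mh^{1+\theta}\le c$,
\[
T_h>\frac{c}{Mh^\theta},\qquad N_h(t)\le CMh^{1+\theta}\quad\text{for }0\le t\le\frac c{Mh^\theta}.
\]
\item[(ii)] Let $\theta=0$ and let $M,T>0$ be arbitrary. Suppose that $W$ is non-resonant, or that
\begin{equation}\label{eq:weakprep}
h\|u_{2,h}\|_{L^2(\Omega)}+\|e_h(u_{1,h})\|_{L^2(\Omega)}\to0\quad\text{as }h\to0.
\end{equation}
Then for all small $h$ we have $T_h>T$ and $N_h\le Ch$ on $[0,T]$, with $C=C(W,L,M,T)$.
\end{enumerate}
\end{theorem}

We call the material \emph{convex} if $D^2p(\xi)$ is positive definite for $\xi\ne0$. This includes all isotropic materials, for which $p(\xi)=c|\xi|^2$. In the next theorem $\beta=\frac12$ for a general material, while for a convex material any $\beta\in[\frac12,1)$ is allowed.

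\begin{theorem}[Polynomial lifespan]\label{thm:B}
Let $\theta>-1$, $M>0$ and $0<\delta\le1$. Assume \eqref{eq:force} and
\begin{equation}\label{eq:prep}
\big\|\big(u_{1,h},h^{-1}G_h|_{t=0}\big)\big\|_{L^2(\Omega)}+\sum_{j=1}^3\big\|\big(u_{j+1,h},h^{-1}e_h(u_{j,h})\big)\big\|_{L^2(\Omega)}\le Mh^{1+\theta}.
\end{equation}
There are $h_0,C>0$, depending only on $W,L,M,\theta,\beta,\delta$, with the following property. If $h\le h_0$, $T\ge1$ and
\begin{equation}\label{eq:T}
h^{1+\theta}\,T\,n\le h^\delta,\qquad\text{where }n=(1+h^{2\theta})(1+h^{2\theta}T)^{1/\beta},
\end{equation}
then $T_h>T$ and
\[
\sup_{[0,T]}\big\|\big(\partial_t^{j+1}u_h,h^{-1}\partial_t^jG_h\big)\big\|_{L^2(\Omega)}\le Ch^{1+\theta}n^j,\qquad j=0,\dots,3.
\]
In particular, $T_h>h^{-\kappa}$ for all small $h$ whenever
\[
0<\kappa<\begin{cases}\min\{1+\theta,\frac{1+3\theta}2,\frac{1+5\theta}2\}&\text{for convex materials,}\\[2pt]
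\min\{1+\theta,\frac{1+5\theta}3,\frac{1+7\theta}3\}&\text{for general materials.}\end{cases}
\]
\end{theorem}

\begin{remark}
The hypothesis of Theorem~\ref{thm:A} restricts only the size of the data. Suppose that $Mh^{1+\theta}$ is small and
\[
\|(u_{1,h},h^{-1}G_h|_{t=0},\nabla_hu_{0,h})\|_{H^3(\Omega)}\le Mh^{1+\theta},\qquad\|\partial_t^jf_h(0)\|_{H^{2-j}(\Omega)}\le M\quad(j\le2).
\]
Then $N_h(0)\ls Mh^{1+\theta}$, as one sees by computing time derivatives from $u_{ss}=\Div(FS)+g$. An example is $f_h=0$, $u_{0,h}=0$, $u_{1,h}=h^{1+\theta}\varphi$ with $0\neq\varphi\in C_c^\infty(\Omega)^3$. Here $u_{3,h}$ has order $h^{\theta-3}$, whereas \cite{AMM} requires $h^{\theta+1}$.

After subtraction of the mean velocity, the data of \cite[Theorem 3.1]{AMM} satisfy \eqref{eq:prep} and \eqref{eq:weakprep}, by Korn's inequality. The estimate in that theorem also gives $N_h(0)\ls h^{1+\theta}$. Our uniform bounds differ from the one in \cite{AMM}: in Theorem~\ref{thm:A} time derivatives necessarily carry weights, and in Theorem~\ref{thm:B} we estimate time derivatives only.
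\end{remark}

\begin{remark}\label{rem:upper}
Polynomial lifespans are the most one can expect in general. Take $W=|G|^2$, $f_h=0$, $u_{0,h}=0$ and $u_{1,h}=d\sin(\pi x_1/L)e_1$ with $hd$ small. Then $u_h=\varphi(x_1,t)e_1$, where $h^2\varphi_{tt}=\partial_1k(\partial_1\varphi)$ and $k(q)=(1+q)(2q+q^2)$. Since $k''(0)\ne0$, Lax's theorem \cite{Lax} gives $T_h\ls1/d$. The choice $d=h^{1+\theta}$ satisfies $N_h(0)\ls h^{1+\theta}$, and $d=h^{4+\theta}$ satisfies \eqref{eq:prep}. So the lifespans can be $O(h^{-1-\theta})$ in Theorem~\ref{thm:A} and $O(h^{-4-\theta})$ in Theorem~\ref{thm:B}. The choice $d=1$ shows that for unprepared data and $\theta\le-1$ the lifespan can stay bounded.
\end{remark}

\subsection{Estimates in a Rotating Frame}\label{sec:frame}

In this subsection and the next we regard $u$ as a function of $(y,x_3)\in\Omega$, $y=hx'$, and take all norms and inner products over $\Omega$. This multiplies all $L^2$ norms by $h$, so the linear $L^2$ estimates of Section~\ref{sec:pre} are unchanged. Now $\nabla=(h\nabla_y,\partial_3)$ and $Z=(\partial_s,\nabla_y)$. Let
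\[
|\varphi|_*=\sum_{|\gamma|\le1}\|Z^\gamma\varphi\|_\infty+\sum_{|\gamma|=2}\|Z^\gamma\varphi\|_4 .
\]
By \eqref{eq:emb} on $\Omega$ and Leibniz' rule,
\[
|\varphi|_*\ls\tn\varphi,\qquad\|\varphi\psi\|_{(2)}\ls\tn\varphi\,\|\psi\|_{(2)},\qquad\|\varphi\psi\|_{(3)}\ls|\varphi|_*\tn\psi+|\psi|_*\tn\varphi .
\]
Hence $\tn{\varphi\psi}\ls\tn\varphi\,\tn\psi$. Likewise $\tn{\Psi(\varphi)}\ls\tn\varphi$ for smooth $\Psi$ with $\Psi(0)=0$ and small $\tn\varphi$.

Let $R=R(y,s)\in SO(3)$ be the rotation in the polar decomposition of $I+B$. Define
\[
V=R^Tu_s,\qquad H=R^TF-I,\qquad\Gamma_0=R^TR_s,\qquad\Gamma_\alpha=hR^T\partial_{y_\alpha}R\quad(\alpha=1,2),
\]
and $U=(V,H,\Gamma_0,\Gamma_1,\Gamma_2)$. The $\Gamma_i$ are skew. By frame invariance $DW(F)=R\cT$ with $\cT=DW(I+H)=(I+H)S$. Therefore
\begin{equation}\label{eq:sys}
\begin{aligned}
V_s&=\Div\cT+q_1+R^Tg,&\qquad q_1&=\textstyle\sum_\alpha\Gamma_\alpha\cT e_\alpha-\Gamma_0V,\\
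H_s&=\nabla V-\Gamma_0+q_2,&q_2&=\textstyle\sum_\alpha\Gamma_\alpha V\otimes e_\alpha-\Gamma_0H,
\end{aligned}
\end{equation}
and $\cT e_3=0$ on $\partial\Omega$. Put $a=Mh^{2+\theta}$ and
\[
Y=a+hN_h\simeq a+\tn{u_s}+\tn G+h\tn{\nabla u}.
\]
By \eqref{eq:force},
\begin{equation}\label{eq:g}
\sup_s\|g\|_{(2)}+\int_0^\infty\|g_s\|_{(2)}\,ds\ls ah^2,\qquad\int_0^\infty\|g\|_{(2)}\,ds\ls a .
\end{equation}

\begin{lemma}\label{lem:static}
There is $\delta_0=\delta_0(W,L)>0$ such that $Y\le\delta_0h$ implies
\[
\tn{(U,b,\nabla B)}+\|\nabla^2u\|_{(2)}\ls Y\ls a+\|(V,\sym H)\|_{(3)} .
\]
\end{lemma}

\begin{proof}
Note that $\tn{(\nabla u,B,H,R-I)}\ls\delta_0$. Let $X=\|(u_s,G)\|_{(3)}$ and $d=\|(b,\nabla B)\|_{(3)}+\|\nabla^2u\|_{(2)}$, so that $\tn{(b,\nabla B)}\ls d$. Apply Lemma~\ref{lem:korn}(a) to $Z^\gamma u$, $|\gamma|\le3$, using \eqref{eq:split}. Apply Lemma~\ref{lem:korn}(c) to $Z^\gamma u$ and $Z^\gamma DW(F)$, $|\gamma|\le2$, using
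\[
\nabla(DW(F)-\CC\nabla u)=(D^2W(F)-\CC)\nabla^2u.
\]
This gives $d\ls X+a+\delta_0d$, hence $d\ls X+a$.

Next, $\|\partial_3G\|_{(2)}\ls d$. From \eqref{eq:korn2} and $e(u_s)=G_s-\sym(\nabla u^T\nabla u_s)$ we get $\|\nabla u_s\|_{(2)}\ls X$. From Lemma~\ref{lem:korn}(b) we get $\tn{\nabla u}\ls X+d/h+\delta_0\tn{\nabla u}$. Thus $Y\ls X+a$.

Since $R$ is a smooth function of $B$, we have $\tn V\ls Y$, $\tn{\Gamma_\alpha}\ls d$ and $\tn{\Gamma_0}\ls\|\Pi\nabla u_s\|_{(3)}\ls X$. Moreover
\[
H=\big(I+2G-2\sym(F^Tb)+b^Tb\big)^{1/2}-I+R^Tb,
\]
so $\tn H\ls Y$. Finally, $u_s=RV$ and $G=\sym H+\frac12H^TH$ give $X\ls\|(V,\sym H)\|_{(3)}+\delta_0Y$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\bar Y(s)=\sup_{[0,s]}Y$. If $\delta_0$ is small enough, then as long as $\bar Y\le\delta_0h$,
\[
\bar Y(s)^2\ls a^2+\int_0^s|U|_*\,\bar Y^2\,ds' .
\]
\end{lemma}

\begin{proof}
For $|\gamma|\le3$ write $Z^\gamma\cT=AZ^\gamma H+I_\gamma$ with $A=D^2W(I+H)$. Then $\|I_\gamma\|+\|\partial_sI_\gamma\|\ls|H|_*Y$. Hence
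\[
\cE_\gamma=\tfrac12\|Z^\gamma V\|^2+\tfrac12(AZ^\gamma H,Z^\gamma H)+(I_\gamma,Z^\gamma H)
\]
differs from $\frac12\|Z^\gamma V\|^2+\frac12(\CC Z^\gamma H,Z^\gamma H)$ by $O(\delta_0Y^2)$. By \eqref{eq:sys} and the boundary condition,
\begin{align*}
\frac{d\cE_\gamma}{ds}={}&\tfrac12(A_sZ^\gamma H,Z^\gamma H)+(\partial_sI_\gamma,Z^\gamma H)+(Z^\gamma q_1,Z^\gamma V)+(Z^\gamma q_2,Z^\gamma\cT)\\
&-(Z^\gamma\skw\cT,Z^\gamma\Gamma_0)+(Z^\gamma(R^Tg),Z^\gamma V).
\end{align*}
For $|\gamma|=3$ this is justified by mollifying in $(s,y)$ and using Friedrichs' lemma, since $A\in C^1$. As $\skw\cT=\skw(HS)$ is quadratic, all terms except the last are $O(|U|_*Y^2)$.

We claim that the time integral of the last term is $O(a\bar Y)$. This follows directly from \eqref{eq:g}, except for the part $(Z^\gamma g,RZ^\gamma V)$ with $Z^\gamma=\partial_{y_\alpha}Z^{\gamma'}$ purely tangential of order three. There we move $\partial_{y_\alpha}$ to the second factor. Since $\tn{\nabla_yR}\ls Y/h\ls1$, we have
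\[
\partial_{y_\alpha}(RZ^\gamma V)=\partial_s\partial_{y_\alpha}Z^\gamma u+O(Y)\quad\text{in }L^2.
\]
We integrate by parts in $s$ and use \eqref{eq:g} and $\|\partial_{y_\alpha}Z^\gamma u\|\ls h^{-2}Y$. This proves the claim. Summation over $\gamma$ and Lemma~\ref{lem:static} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
We have $Y(0)\le2a$, and $\bar Y^2\le C(a^2+s\bar Y^3)$ as long as $\bar Y\le\delta_0h$. If $a/h$ is small, continuity gives $\bar Y\ls a$ for $s\le c/a$, that is, for $t\le c/(Mh^\theta)$. This bound keeps $\|\nabla u\|_\infty\le r_0$ and controls $u_{ss}$ and $Z\nabla u$ in $L^\infty$. The equation then bounds $\partial_3^2u$ in $L^\infty$, because $g$ is bounded for fixed $h$. By Theorem~\ref{thm:local} the solution continues beyond this time.
\end{proof}

\subsection{Averaging and Proof of Theorem~\ref{thm:A}(ii)}\label{sec:avg}

\begin{proposition}\label{prop:avg}
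Under the assumptions of Theorem~\ref{thm:A}(ii), suppose that along a sequence $h\to0$ we have $N_h\le Kh$ on $[0,t_h]$, where $c/M\le t_h\le T$. Then, along a subsequence,
\[
\limsup_{h\to0}\ \sup_{[0,t_h]}h^{-2}|U|_*\le C_0,
\]
where $C_0=C_0(W,L,M,T)$ does not depend on $K$.
\end{proposition}

This implies Theorem~\ref{thm:A}(ii). Indeed, let $K$ be large and suppose that, for a sequence $h\to0$, $N_h$ first reaches $Kh$ at a time $t_h\le T$. By part (i), $t_h\ge c/M$. The proposition, Lemma~\ref{lem:energy} and Gronwall's inequality give $K\le CMe^{CC_0T}$, which is false for large $K$. So $N_h<Kh$ for small $h$, and the solution continues beyond $T$ as in part (i).

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
We pass to subsequences freely and assume $t_h\to t_*$. When taking uniform limits we extend functions of $t$ constantly beyond $t_h$. Constants denoted $C_0$ are independent of $K$. The symbol $O(\cdot)$ may depend on $K$ and on the test function or Fourier mode considered. Bold letters denote fields divided by $h^2$, as in $\mathbf U=h^{-2}U$.

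By Lemmas~\ref{lem:static} and~\ref{lem:korn}(b), the norms $\tn{(\mathbf U,\mathbf G,\mathbf S,\mathbf b)}$ and $\|(v_t,\nabla_y^2v)\|_{H^3}$ are $O(1)$. For $t\le c/M$ they are at most $C_0$, by part (i). The same lemmas give, in $L^2(J;H^3_y)$,
\begin{equation}\label{eq:kin}
\nabla u=h\Lambda(\nabla_yv)+O(h^2),\qquad u_3=v+O(h^2).
\end{equation}
Consequently, with $e_y=\sym\nabla_y$,
\begin{equation}\label{eq:Gp}
\mathbf G'=h^{-1}e_y(u')+\tfrac12\nabla_yv\otimes\nabla_yv+O(h^2)\quad\text{in }L^2.
\end{equation}
We fix $m=11/4$ and write $\sigma[v]=\frac12P(\nabla_yv\otimes\nabla_yv)$. Note that $P$ is invariant under rescaling of the torus.

\medskip\noindent\emph{Step 1: The deflection.}
For a fixed trigonometric polynomial $Q(y)$ we have $\Phi Q=O(h^{-1})$. So Lemma~\ref{lem:plate} gives
\begin{align*}
(\mathbf S,\widehat Q)&=(\sigma[v],Q)+h\,\partial_tO(1)+O(h),\\
(v_{tt}+p(D_y)^2v,\varphi)&=-\big(\mathbf S,(\nabla_yv\odot\nabla_y\tilde\varphi)^{\wedge}\big)+(f_h\cdot e_3,\tilde\varphi)+O(h)\|\varphi\|_{H^3},
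\end{align*}
the second uniformly in band-limited $\varphi$. Hence $v_{tt}=O(1)$ in $H^{-3}$, and $(v_t,\nabla_y^2v)$ converges in $H^m$, uniformly in $t$. By the first identity, the limit $v^0$ solves the von K\'arm\'an equation
\[
v^0_{tt}+p(D_y)^2v^0=\sigma[v^0]:\nabla_y^2v^0+f^0,
\]
where $f^0$ is bounded by $C_0$ in $L^\infty(H^2)\cap BV(H^2)$. Its energy
\[
\tfrac12\|v^0_t\|^2+\tfrac12\|p(D_y)v^0\|^2+\tfrac14(\sigma[v^0],\nabla_yv^0\otimes\nabla_yv^0)
\]
has derivative $(f^0,v^0_t)$, so $\|\nabla_y^2v^0\|\le C_0$. Leibniz' rule, Lemma~\ref{lem:null} and interpolation yield
\[
\|\sigma[v^0]:\nabla_y^2v^0\|_{H^3}\ls\|\nabla_y^2v^0\|^2\|\nabla_y^2v^0\|_{H^3}.
\]
In Duhamel's formula the contribution of $f^0$ to $(v^0_t,\nabla_y^2v^0)$ is bounded in $H^4$, by an integration by parts in time. Gronwall's inequality now gives $\|(v^0_t,\nabla_y^2v^0)\|_{H^3}\le C_0$ on $[0,t_*]$.

\medskip\noindent\emph{Step 2: The in-plane waves.}
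Call a function of $(y,t)$ \emph{negligible} if each of its Fourier coefficients has the form $k_h+h^2\partial_tO(1)+O(h)$ with $k_h$ bounded in $W^1_1(0,t_h)$. We denote such functions by $\mathcal N$. Integrating the equation of motion from the lower face gives
\[
\mathbf Se_3=h^2\partial_t\int_{-1/2}^{x_3}u_t+O(h)\quad\text{in }L^2,\qquad u_t=O(1).
\]
So the $x_3$-moments of $\mathbf Se_3$, and their products with $\nabla_yv$, are negligible. Up to $O(h^2)$, the matrix $\mathbf S-\CC_2\mathbf G'$ is a linear function of $\mathbf Se_3$. Also $12\,\overline{x_3\mathbf G'}=-\nabla_y^2v+O(h)$ by \eqref{eq:chris}. Thus $\overline{x_3\mathbf S}$ is negligible. So is $\bar f_h$.

For an $\R^2$-valued trigonometric polynomial $\phi(y)$ put $\mathcal J\phi=\phi+hx_3\mathsf c(e_y\phi)$. Define the Fourier coefficients of $z$ by $(z,\phi)=h^{-1}(u,\mathcal J\phi)$. We test \eqref{eq:weak} with $\mathcal J\phi$ and divide by $h^3$. With $\mathsf c=\mathsf c(e_y\phi)$ this gives
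\[
h^2(z_{tt},\phi)+(\CC_2\bar{\mathbf G}',e_y\phi)=h\Big[(f_h,\phi)-(x_3\mathbf S,\nabla_y\mathsf c)-\big(\Lambda(\nabla_yv)\mathbf S,\nabla_y\phi+\mathsf c\otimes e_3\big)\Big]+O(h^2).
\]
The last pairing involves $\mathbf S$ only through $\mathbf Se_3$. Hence $h^2z_{tt}-\Div_y\CC_2\bar{\mathbf G}'=h\mathcal N$.

Let $\tilde z=z+\zeta(\frac12\nabla_yv\otimes\nabla_yv)$, with $\zeta$ taken in the variable $y$. By Step 1, each Fourier coefficient of $(\tilde z-z)_{tt}$ is $O(1)$. By \eqref{eq:kin} we have $12\,\overline{x_3u}=\av{\partial_3u}=-h\nabla_yv+O(h^2)$. Together with \eqref{eq:Gp} this gives, mode by mode,
\[
h\tilde z_t=\bar{\mathbf V}'+O(h),\qquad\bar{\mathbf G}'=e_y(\tilde z)+\CC_2^{-1}\sigma[v]+h\,\mathsf L\nabla_y^3v+O(h^2),
\]
with a constant tensor $\mathsf L$. Since $\Div_y\sigma[v]=0$, we arrive at
\[
h^2\tilde z_{tt}-\Div_y\CC_2e_y(\tilde z)=h\mathcal N .
\]
For each mode $\xi\ne0$ these are two harmonic oscillators with frequencies of order $h^{-1}$. For fixed $k\neq0$, integration by parts shows $\int_0^te^{ikt'/h}\mathcal N\,dt'=O(h)$. So each mode of $(h\tilde z_t,e_y\tilde z)$ keeps its energy up to $O(h)$. The zero modes of $\bar{\mathbf V}'$ and $\bar{\mathbf G}'$ are controlled by the balance of momentum and by \eqref{eq:Gp}. Also $\bar{\mathbf V}_3=v_t+O(h)$ mode by mode. Finally, the modes $|\xi|>k$ of $(\bar{\mathbf V},\bar{\mathbf G}')$ contribute $O(k^{m-3})$ to the $H^m$ norm. Altogether,
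\begin{equation}\label{eq:slow}
\limsup_{h\to0}\ \sup_{[0,t_h]}\|(\bar{\mathbf V},\bar{\mathbf G}',\nabla_y^2v)\|_{H^m}\le C_0 .
\end{equation}

\noindent\emph{Step 3: Profiles.}
Let $\tau_h\in[0,t_h]$, $\tau_h\to\tau$, and consider $s\mapsto\mathbf U(\tau_h/h^2+s)$. Along a subsequence the domains of these functions exhaust at least one of the half-lines $\pm s\ge0$. By the bound on $\tn{\mathbf U}$ and the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $|\cdot|_*$, locally uniformly in $s$. We call the limit a \emph{profile at time $\tau$}. In the rest of this proof, $U=(V,H,\Gamma_0,\Gamma_1,\Gamma_2)$ denotes a profile. It satisfies
\begin{gather*}
V_s=\partial_3(\CC H)e_3,\qquad(\CC H)e_3|_{\partial\Omega}=0,\qquad H_s=\partial_3V\otimes e_3-\Gamma_0,\\
\skw\av H=0,\qquad\partial_3He_\alpha=\Gamma_\alpha e_3,\qquad\Gamma_\alpha=\Lambda(\nabla_y\partial_{y_\alpha}v^0(\tau)).
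\end{gather*}
The first line is the limit of \eqref{eq:sys}. For the second line, note that $\skw\av{\mathbf H}=\skw R^T\av{\mathbf b}$, and that $\av{\mathbf b}$ is bounded in $H^3$ with $y$-frequencies at least $k_0/h$. The other two relations follow from $\partial_3Fe_\alpha=h\partial_{y_\alpha}Fe_3$ and from \eqref{eq:kin}.

Thus $V_{ss}=\mathsf A\partial_3^2V$ with Neumann conditions, and
\[
U=U^0+\sum_\nu e^{i\nu s}U^\nu,\qquad\nu\in\{\pm\pi c_jn:\ j=1,2,3,\ n\ge1\}.
\]
Here $V^\nu$ is a combination, with coefficients depending on $y$, of the functions $a_j\cos\pi n(x_3+\frac12)$ with $\mathsf Aa_j=c_j^2a_j$ and $\pi c_jn=|\nu|$. Moreover
\begin{equation}\label{eq:modes}
i\nu H^\nu=\partial_3V^\nu\otimes e_3-\Gamma_0^\nu,\qquad\Gamma_0^\nu=\skw\big(\av{\partial_3V^\nu}\otimes e_3\big),\qquad\Gamma_1^\nu=\Gamma_2^\nu=0 .
\end{equation}
Let a subscript $\xi$ denote a Fourier coefficient in $y$. Then $\|U^\nu_\xi\|\simeq\|V^\nu_\xi\|$ in $L^2(J)$, uniformly in $\nu$. Averaging the bound on $\|V\|_{(3)}$ in $s$ gives
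\begin{equation}\label{eq:tail}
\sum_{\nu,\xi}(|\nu|+|\xi|)^6\|V^\nu_\xi\|^2=O(1)
\end{equation}
uniformly over all profiles. For $\tau_h=0$ this sum is at most $C_0$.

The stationary part is $U^0=(\bar V,H^0,0,\Gamma_1,\Gamma_2)$. It satisfies $(\CC H^0)e_3=0$, $\partial_3H^0e_\alpha=\Gamma_\alpha e_3$ and $\skw\av{H^0}=0$. Since $(\sym H^\nu)'=0$, it follows that $\sym H^0=\iota(\lim\bar{\mathbf G}'(\tau_h)-x_3\nabla_y^2v^0(\tau))$. Hence $U^0$ is affine in $x_3$, and its coefficients are linear functions of the limits of the quantities in \eqref{eq:slow}. They are bounded by $C_0$ in $H^m$.

The oscillating part consists of trigonometric series in $(y,x_3)$ and their $x_3$-moments. In three dimensions $H^{m-1}\subset L^\infty$ and $H^{m-2}\subset L^4$. Therefore
\begin{equation}\label{eq:star}
|U|_*^2\ls C_0+\sum_{\nu,\xi}(|\nu|+|\xi|)^{2m}\|V^\nu_\xi\|^2 .
\end{equation}

\noindent\emph{Step 4: Energies of the thickness modes.}
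For $k\in\R^2$ let $\mathcal L(k)$ be the operator $(V,E)\mapsto(\Div\CC E,\sym\nabla V)$ with $\nabla$ replaced by $(ik,\partial_3)$. It acts on pairs of a vector and a symmetric matrix in $L^2(J)$, with domain $\{V\in H^1,\ (\CC E)e_3\in H^1_0\}$. It is skew-adjoint for the squared norm $\|V\|^2+(\CC E,E)$, and $\mathcal L(k)-\mathcal L(0)$ is bounded with norm $O(|k|)$. The nonzero spectrum of $\mathcal L(0)$ consists of the isolated eigenvalues $i\nu$.

Let $\mathcal P_\nu(k)$ be the spectral projection of $\mathcal L(k)$ for a small disc around $i\nu$. For fixed $\nu,\xi$ we have $\mathcal P_\nu(h\xi)=\mathcal P_\nu(0)+O(h)$ as maps into the domain. Put
\[
(\tilde V,\tilde E)=\mathcal P_\nu(h\xi)(\mathbf V,\sym\mathbf H)_\xi,\qquad E^h_{\nu,\xi}(t)=\tfrac12\|\tilde V\|^2+\tfrac12(\CC\tilde E,\tilde E).
\]
When we test \eqref{eq:sys} with $(\tilde V,\CC\tilde E)$, the linear terms cancel exactly in the real part. So
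\begin{equation}\label{eq:modal}
\frac{dE^h_{\nu,\xi}}{dt}=\operatorname{Re}\Big[\big((q_1(\mathbf U)+f_h)_\xi,\tilde V\big)+\big(q_2(\mathbf U)_\xi,\CC\tilde E\big)-\tfrac12\big(D^3W(I)[\mathbf H,\mathbf H]_\xi,\partial_3\tilde V\otimes e_3\big)\Big]+O(h),
\end{equation}
where $q_1,q_2$ are the quadratic forms in \eqref{eq:sys} with $\cT$ replaced by $\CC H$. In particular the $E^h_{\nu,\xi}$ are uniformly Lipschitz. Along a diagonal subsequence they converge uniformly to functions $E_{\nu,\xi}$. For every profile at time $\tau$ we have $E_{\nu,\xi}(\tau)=\|V^\nu_\xi\|^2$.

We pass to the limit in \eqref{eq:modal} as follows. Let $\cE^h$ be a finite linear combination of the $E^h_{\nu,\xi}$, with limit $\cE$. Insert a profile into the corresponding right-hand side, with the force frozen; freezing is harmless because $\partial_tf_h$ is bounded. The result is almost periodic in $s$. By \eqref{eq:tail}, its mean over $[0,s_0]$ tends to its constant term as $s_0\to\infty$, uniformly over all profiles. Suppose that the constant term is at most $\psi(\tau)$ for every profile at time $\tau$, with $\psi$ continuous. Given $\eta>0$, for $s_0$ large and then $h$ small, the mean of $d\cE^h/dt$ over every interval $[\tau,\tau+h^2s_0]\subset[0,t_h]$ is at most $\psi(\tau)+\eta$. Otherwise we could extract a profile contradicting the assumption. Summing over consecutive intervals gives
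\begin{equation}\label{eq:window}
\cE(t)\le\cE(0)+\int_0^t\psi\,d\tau .
\end{equation}

\noindent\emph{Step 5: The resonant terms.}
The force does not contribute to the constant term in \eqref{eq:modal}. The other contributions are trilinear in $U^{\nu_1}$, $U^{\nu_2}$ and the conjugate of $U^\nu$, with $\nu_1+\nu_2=\nu$.

Assume \eqref{eq:nonres} and let $\nu_1,\nu_2\ne0$. By \eqref{eq:modes}, in a mode with index $n$ the field $V$ has parity $(-1)^n$ in $x_3$, while $H$ and $\Gamma_0$ have parity $(-1)^{n+1}$. So every integrand in \eqref{eq:modal} has parity $(-1)^{n_1+n_2+n_3+1}$. By \eqref{eq:nonres} the sum $n_1+n_2+n_3$ is even, and all these integrals vanish.

Only the products of $U^0$ and $U^\nu$ remain. Fix $\nu$ and put $\varpi_\xi=(|\nu|+|\xi|)^m$ and $\cE_\nu=\sum_\xi\varpi_\xi^2E_{\nu,\xi}$. Since $m<3$, this sum and the corresponding sum of constant terms converge uniformly over all profiles. Hence \eqref{eq:window} applies to $\cE_\nu$. Substitute $\partial_3V^\nu\otimes e_3=i\nu H^\nu+\Gamma_0^\nu$. By $\varpi_\xi\ls\varpi_\eta+|\xi-\eta|^m$ and Young's inequality, the terms without the factor $\nu$ are at most $C_0\cE_\nu$. The remaining term is a constant multiple of
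\[
\operatorname{Re}\big(\varpi(D_y)D^3W(I)[H^0,H^\nu],\,i\nu\,\varpi(D_y)H^\nu\big).
\]
If $\varpi(D_y)$ is moved onto $H^\nu$ in the first factor, this expression vanishes, because $H^0$ is real and $D^3W(I)$ is symmetric. The commutator is at most $C_0\cE_\nu$, by Young's inequality, $m>2$ and
\[
|\nu|\,|\varpi_\xi-\varpi_\eta|\ls|\xi-\eta|\,\varpi_\eta+|\nu|\,|\xi-\eta|^m .
\]
The constants do not depend on $\nu$. So $\cE_\nu(t)\le e^{C_0t}\cE_\nu(0)$, and $\sum_\nu\cE_\nu\le C_0$ on $[0,t_*]$.

Now assume \eqref{eq:weakprep} instead. Then a profile with $\tau_h=0$ has $V_s=0$ and $\sym H_s=0$ at $s=0$, so all $E_{\nu,\xi}(0)$ vanish. Apply \eqref{eq:window} to the unweighted sum $\cE=\sum_{\nu,\xi}E_{\nu,\xi}$, which is allowed by \eqref{eq:tail}. The terms containing $U^0$ are $O(\cE)$ as before. The others add up to the $s$-mean of an expression cubic in $U-U^0$, in which one factor may be $\partial_3V$. This is also $O(\cE)$, because $U-U^0$ and $\partial_3V\otimes e_3=H_s+\Gamma_0$ are $O(1)$ in $L^\infty$. Hence $\cE\equiv0$.

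In both cases \eqref{eq:star} gives $|U|_*\le C_0$ for every profile. We finish by choosing $\tau_h$ to maximize $|\mathbf U|_*$ on $[0,t_h]$.
\end{proof}

\section{Polynomial Lifespan}\label{sec:poly}

In this section we prove Theorem~\ref{thm:B}. All norms are again taken on $\Sigma$ or $\T$.

\subsection{A Strichartz Estimate}

\begin{lemma}\label{lem:str}
Let $\varphi$ have frequencies $|\xi|\le\lambda$ and let $\lambda^{-2}\le\tau\le h^{-2}$. Then
\[
\int_0^\tau\|e^{\pm isp(D)}\varphi\|_4^4\,ds\ls\tau\lambda^2(\lambda^2\tau)^{-\beta}\|\varphi\|^4 .
\]
\end{lemma}

\begin{proof}
For frequencies $|\xi|\le\tau^{-1/2}$ Bernstein's inequality suffices. Since $\beta<1$, we can sum over dyadic shells and so assume $|\xi|\simeq\lambda$. Write $\psi=e^{\pm isp(D)}\varphi$.

Let $\beta=\frac12$. We count lattice points as in \cite{Bo93}. The Hessian of $p$ is homogeneous of degree zero and $D^2p(\xi)[\xi,\xi]=2p(\xi)>0$. After a finite splitting we may therefore assume that the frequencies lie in a convex sector $\mathcal C$ on which $\partial_k^2p\ge c>0$, for a fixed $k\in\Z^2$. Multiply $\psi^2$ by a smooth weight in $s/\tau$ whose Fourier transform is supported in $[-1,1]$. By Plancherel and Cauchy--Schwarz, the integral is $\ls\tau h^2\mathsf N\|\varphi\|^4$, where
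\[
\mathsf N=\sup_{\eta,r}\#\big\{\xi\in\tfrac{\pi h}L\Z^2:\ \xi,\eta-\xi\in\mathcal C,\ |\xi|\le\lambda,\ |p(\xi)+p(\eta-\xi)-r|\le\tau^{-1}\big\}.
\]
These points lie on $O(\lambda/h)$ lines parallel to $k$. On each line $p(\xi)+p(\eta-\xi)$ is uniformly convex on the admissible interval, so the points lie in two intervals of length $O(\tau^{-1/2})$. As $\tau^{-1/2}\ge h$, we get $\mathsf N\ls\lambda\tau^{-1/2}h^{-2}$, which is the claim.

For a convex material we rescale to $\lambda=1$, so that $\tau\ge1$. The graph of $p$ over the shell has positive definite second fundamental form. The decoupling theorem of Bourgain and Demeter \cite[Theorem 1.1 and Section 2]{BD} states that, for every $\eta>0$ and every ball $\mathcal B\subset\R^3$ of radius $\tau$,
\[
\|\psi\|_{L^4(\mathcal B)}\ls_\eta\tau^\eta\Big(\sum_\square\|\psi_\square\|_{L^4(w_{\mathcal B})}^2\Big)^{1/2}.
\]
Here $\psi_\square$ is the part of $\psi$ with frequencies in a square $\square$ of side $\tau^{-1/2}$, and $w_{\mathcal B}$ is an integrable weight adapted to $\mathcal B$. We average the fourth power over the spatial translates of $\mathcal B$. Minkowski's inequality and Bernstein's inequality $\|\psi_\square(s)\|_4^4\ls\tau^{-1}\|\varphi_\square\|^4$ then bound the integral by $C\tau^{4\eta}\|\varphi\|^4$. Take $4\eta=1-\beta$.
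\end{proof}

\subsection{Uniform Bounds and Proof of Theorem~\ref{thm:B}}

From now on a lower index $j$ on a field denotes $\partial_s^j$, and $F_j=\nabla u_j$, also for $j=0$. With a large constant $C_*$ put
\[
\eps=h^{1+\theta},\qquad\omega=\mu^2=C_*^2h^2n,\qquad s_*=T/h^2 .
\]
Since $T\ge1$ we have $n\ge(1+h^{2\theta})^2$, and therefore
\begin{equation}\label{eq:mu}
\mu\ge C_*(h+\eps^2/h)\ge C_*\eps .
\end{equation}
Let $\Theta=1+h^{2\theta}T$, so that $\eps^2s_*\le\Theta$. We have $h(1+h^{2\theta})^{1/2}\Theta^{1+1/\beta}\ls h^\delta$. This is trivial if $h^{2\theta}T\le1$ and follows from \eqref{eq:T} otherwise. Hence $\omega\ls C_*^2h^{2\delta}\Theta^{-2-1/\beta}$, which is small for small $h$, and
\begin{equation}\label{eq:par}
\eps\omega s_*\le C_*^2h^\delta,\qquad\eps^2s_*\Big(\frac{h^2+\eps^2}\omega\Big)^\beta\le\frac1{C_*},\qquad\eps^2s_*\,\omega^{\frac\beta{2\beta+1}}\ls C_*^2h^{\delta/2}.
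\end{equation}

By \eqref{eq:force}, $\|g_j\|\le M\eps h^{2j+2}$ for $j\le2$ and $\int\|g_j\|\,ds\le M\eps h^{2j}$ for $j\le3$. The balance of energy gives
\begin{equation}\label{eq:E0}
\|(u_1,G)\|\le C_M\eps,
\end{equation}
where $C_M$ denotes constants depending only on $W,L,M$. We assume that on an interval $[0,s_1]$, $s_1\le s_*$,
\begin{equation}\label{eq:boot}
\|(u_{j+1},e(u_j))\|\le K\eps\omega^j,\qquad j=1,2,3 .
\end{equation}
By \eqref{eq:prep} this holds at $s=0$ with $M$ in place of $K$. We will improve $K$ to $K/2$, choosing first $K$, then $C_*$, then $h_0$. Below, implicit constants may depend on $K$ and $M$, but not on $C_*$ or $T$. Constants multiplying $r_0$ depend only on $W$ and $L$.

\begin{lemma}\label{lem:basic}
Let $\Xi=\nabla u-\Lambda(\nabla v)$. For small $h$ we have $\|\Xi\|\ls\mu$ and $\|(b_2,G_2)\|_4\ls\eps\omega^2$. Moreover:
\begin{enumerate}
\item[(a)] For $0\le j\le3$: $\ [u_j]+\|(\nabla^2w_j,\nabla'u_j-\nabla w_j,G_j,S_j)\|\ls\eps\omega^j$ and $\|(B_j,\nabla w_j)\|_\infty\la\eps\omega^j$.
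\item[(b)] For $1\le j\le3$: $\ \|\Xi_j\|+\omega\|v_j\|+\mu\|(\nabla v_j,F_j)\|+\mu^{1/2}\|B_j\|_4\ls\eps\omega^j$ and
\[
\|G_j-e(u_j)\|\ls(C_*^{-1/2}+\ell^C\eps)\,\eps\omega^j.
\]
\item[(c)] For $j\le2$: $\ \|\nabla^2u_j\|\ls\eps\omega^j$. For $j\le1$: $\ \|(F_j,G_j,S_j)\|_\infty\la\eps\omega^j$.
\item[(d)] $\|r^2_j\|+\|r^4_j\|\ls\eps\omega^j$ and $\|r^1_j\|\la\eps^2\omega^j$ for $j\le3$, and $\|r^3_j\|\la\eps^2\omega^j$ for $j\le2$.
\end{enumerate}
Finally, $\|\nabla u\|_\infty\le r_0$, and $\|\nabla^2_{x,s}u\|_\infty$ is bounded independently of $s_1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:korn}, \eqref{eq:split} and \eqref{eq:E0} give $[u]\ls\eps+r_0[u]$ and $\|\nabla u\|\ls\eps+r_0\|\nabla u\|+[u]/h$. So $[u]\ls\eps$ and $\|\nabla u\|\ls\eps/h$. By \eqref{eq:band}, $\|B\|_4^2\ls\eps^2/h$. Hence $\|\Xi\|\ls\|e(u)\|\ls\eps+\eps^2/h\ls\mu$. The bounds in (a) and (b) that do not involve $G_j$ or $S_j$ now follow from \eqref{eq:boot}, Lemma~\ref{lem:korn}, \eqref{eq:band} and $\|\nabla v_j\|^2\ls\|v_j\|\|\nabla^2v_j\|$.

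Next let $\tilde Z=(\omega^{-1}\partial_s,\partial_1,\partial_2)$ and $d_k=\sum_{|\gamma|\le k}\|\tilde Z^\gamma\nabla^2u\|$, with $d_{-1}=0$. We show $d_2\ls\eps$. For $|\gamma|\le2$ we have
\[
[\tilde Z^\gamma u]\ls\eps+d_{|\gamma|-1},\qquad\|\tilde Z^\gamma(u_2-g)\|\ls\eps+\omega^2d_{|\gamma|},
\]
where the last term occurs only for two tangential derivatives. Lemma~\ref{lem:korn}(c) with $\cT=\tilde Z^\gamma DW(F)$ gives, after a term $r_0\|\tilde Z^\gamma\nabla^2u\|$ is absorbed,
\[
\|\tilde Z^\gamma\nabla^2u\|\ls\eps+d_{|\gamma|-1}+\|\tilde Z^\gamma(u_2-g)\|+\big\|[\tilde Z^\gamma,D^2W(F)]\nabla^2u\big\| .
\]
Thus $d_0\ls\eps$. We estimate the commutator in the remaining cases.

For one tangential derivative we use $|\nabla^2u|\ls|\nabla'F|+|u_2-g|$, which follows from the equation. We also use $\|\nabla'F\|_4^2\ls\|\nabla u\|_\infty\|\nabla'^2F\|$ and \eqref{eq:emb}. The commutator is then $\ls(r_0+\eps)\|\nabla^2u\|_{H^{1,0}}$, so $\|\nabla^2u\|_{H^{1,0}}\ls\eps$. For one time derivative it is $\ls\eps\|\tilde ZF\|_{H^1}\ls\eps(1+d_1)$, so $d_1\ls\eps$. For $|\gamma|=2$ we have $\|\tilde ZF\|_\infty+\|\tilde Z^2F\|_{H^1}\ls1+d_2$. By \eqref{eq:emb} the commutator is $\ls\eps(1+d_2)$, so $d_2\ls\eps$.

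Now \eqref{eq:emb} gives $\|b_j\|_\infty\ls\eps\omega^j$ for $j\le1$, the bound on $b_2$, and (c). It also gives the last assertion of the lemma; for $\partial_3^2u$ we use the equation.

The difference $G_j-e(u_j)$ is a sum of products $F_k^TF_l$ and their transposes, with $k+l=j$, $k\le1\le l$. By \eqref{eq:mu},
\[
\|F_k^TF_l\|\le\|B_k\|_4\|B_l\|_4+\|b_k\|\|B_l\|_\infty+\|F_k\|_\infty\|b_l\|\ls\Big(\frac\eps{\sqrt{h\mu}}+\ell^C\eps\Big)\eps\omega^j .
\]
This completes (b) and bounds $G_j$. The chain rule and (c) give $\|(S-\CC G)_j\|\la\eps^2\omega^j$, which completes (a). Since $\partial_iG=\sym(F^T\partial_iF)$, the commutator bound for $|\gamma|=2$ also gives $\|G_2\|_4\ls\|G_2\|_{H^1}\ls\eps\omega^2$.

In the other products entering $r^1_j$ and $r^3_j$, one factor is $F_k$ or $\nabla w_k$, which is $\la\eps\omega^k$ in $L^2+L^\infty$. The other factor is $\ls\eps\omega^{j-k}$ in $L^2$. This proves (d).
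\end{proof}

\begin{lemma}\label{lem:forcing}
Let $j\le2$, $\mu\le\lambda\le4k_0$, and let $\varphi$ have frequencies $|\xi|\le\lambda$. Then
\[
|(v_{j+2}+p(D)^2v_j,\varphi)|\ls\eps\omega^j\,\Upsilon_\lambda\|\varphi\|,\qquad\Upsilon_\lambda=h^2+\eps^2+\ell^C\lambda^3 .
\]
\end{lemma}

\begin{proof}
Let $\|\varphi\|=1$ and differentiate \eqref{eq:bend} $j$ times. Recall that $\eps\le\mu\le\lambda$. The force contributes $O(\eps\omega^jh^2)$, and $r^3,r^4$ contribute $\la\eps\omega^j\lambda^3$. In the remaining term write $\nabla u=\Xi+\Lambda(\nabla v)$. The part with $\Xi$ is $\ls\eps\omega^j\mu\|\nabla\tilde\varphi\|_\infty\ls\eps\omega^j\lambda^3$.

The rest is a sum of terms $(S_k,\widehat Q)$ with $Q=\nabla\tilde\varphi\odot\nabla v_l$ and $k+l=j$. By Lemma~\ref{lem:null}, the norms $\|\Phi Q\|$, $\lambda^{-1}\|Q\|$ and $\lambda^{-2}\|\nabla Q\|$ are $\la\eps\omega^l$. Also $\|u_{k+2}-g_k\|\ls\eps\omega^k\mu^2$. So \eqref{eq:memb}, differentiated $k$ times with $Q$ frozen, gives $(S_k,\widehat Q)=(\sigma_k,Q)$ up to an error $\la\eps\omega^j\lambda^3$. Finally $(\sigma_k,Q)=-(\sigma_k,\tilde\varphi\nabla^2v_l)$, and $\|\sigma_k\|_\infty\ls\eps^2\omega^k$ by Lemma~\ref{lem:null}.
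\end{proof}

Let $\Delta_\mu$ be the projection onto frequencies $|\xi|\le\mu$. For $\lambda=2\mu,4\mu,\dots\le4k_0$ let $\Delta_\lambda$ be the projection onto $\lambda/2<|\xi|\le\lambda$. Define
\[
\eta(s)=\sum_\lambda\eta_\lambda,\qquad\eta_\lambda=\frac\lambda\mu\sum_{j=0}^2\frac{\|\Delta_\lambda v_{j+1}\|_4}{\eps\omega^j}+\frac\mu\lambda\,\frac{\|\Delta_\lambda\nabla^2v\|_4}\eps .
\]
Then, for $j=1,2,3$,
\begin{equation}\label{eq:L4}
\|v_j\|_4+\mu^{-1}\|\nabla v_j\|_4\ls\eps\omega^{j-1}\eta,\qquad\|\nabla^2\Delta_\mu v\|_4+\mu\|\nabla(1-\Delta_\mu)v\|_4\ls\eps\eta .
\end{equation}

\begin{lemma}\label{lem:eta}
We have $\displaystyle\frac{\eps^2}\omega\int_0^{s_1}\eta^4\,ds\ls C_*^{-1}+C_*^2\ell^Ch^{\delta/2}$.
\end{lemma}

\begin{proof}
Put $x=\lambda/\mu$. By Lemma~\ref{lem:basic}, $\|\Delta_\lambda v_{j+1}\|\ls\eps\omega^jx^{-2}$ for $j\le2$. So Bernstein's inequality gives $\eta_\lambda^4\ls\omega x^{-2}$.

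Suppose that $\Upsilon_\lambda\le\omega$. Then also $\|\Delta_\lambda\nabla^2v_j\|\ls\eps\omega^jx^{-2}$, by Lemma~\ref{lem:forcing} if $\lambda>\mu$ and by Lemma~\ref{lem:basic} if $\lambda=\mu$. Hence $\psi=\Delta_\lambda(v_{j+1}\pm ip(D)v_j)$ satisfies
\[
\|\psi\|\ls\eps\omega^jx^{-2},\qquad\|(\partial_s\mp ip(D))\psi\|\ls\eps\omega^j\Upsilon_\lambda .
\]
The same holds for $\nabla^2p(D)^{-1}\psi$. We apply Duhamel's formula and Lemma~\ref{lem:str} on intervals of length $\tau=(x^2\Upsilon_\lambda)^{-1}$. This is allowed, since $\lambda^2\tau=\omega/\Upsilon_\lambda\ge1$ and $\tau\le h^{-2}\le s_*$. Summing over $O(s_*/\tau)$ intervals, we find in all cases
\[
\int_0^{s_1}\eta_\lambda^4\,ds\ls s_*\omega x^{-2}\min\Big(1,\frac{\Upsilon_\lambda}\omega\Big)^\beta\ls s_*\omega\Big[x^{-2}\Big(\frac{h^2+\eps^2}\omega\Big)^\beta+\ell^C\omega^{\frac\beta{2\beta+1}}\Big].
\]
The last step uses $\lambda^3/\omega=\mu x^3$ and $\frac{2\beta}{2\beta+1}\le\min(\beta,\frac23)$. Now sum the $L^4(0,s_1)$ norms over the $O(\ell)$ values of $\lambda$ and use \eqref{eq:par}. The first term gives a geometric series.
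\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $j,l\ge1$ write $\{i;j,l\}=(S_i,F_j^TF_l)$. Let $A=D^2\widehat W(G)$ and $I_*=S_3-AG_3$, and define the modified energy
\begin{align*}
\cE&=\tfrac12\|u_4\|^2+\tfrac12(AG_3,G_3)+(I_*,G_3)+\mathcal B,\\
\mathcal B&=\tfrac12\{0;3,3\}+3\{1;2,3\}+3\{2;1,3\}-3\{2;2,2\}.
\end{align*}
Split $F_j=B_j+b_j$ in $\mathcal B$. The terms with two factors $B$ are at most $\|S_i\|\|B_j\|_4\|B_l\|_4\ls\eps^3\omega^6/\mu$. By Lemma~\ref{lem:basic}, the other terms and $(I_*,G_3)$ are $\la\eps^3\omega^6$. So, by \eqref{eq:mu},
\begin{equation}\label{eq:equiv}
\big|\cE-\tfrac12\|u_4\|^2-\tfrac12(\CC G_3,G_3)\big|\ls(C_*^{-1}+\ell^C\eps)\,\eps^2\omega^6 .
\end{equation}

Since $G_4=\sym(F^TF_4+4F_1^TF_3+3F_2^TF_2)$, we have
\begin{align*}
((FS)_3,F_4)&=(S_3,G_4)-4\{3;1,3\}-3\{3;2,2\}+3\{2;1,4\}+3\{1;2,4\}+\{0;3,4\}\\
&=(S_3,G_4)+\frac{d\mathcal B}{ds}-\tfrac72\{1;3,3\}-7\{3;1,3\}.
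\end{align*}
Differentiating \eqref{eq:weak} three times and testing with $u_4$ therefore gives
\begin{equation}\label{eq:dE}
\frac{d\cE}{ds}=\tfrac72\{1;3,3\}+7\{3;1,3\}+(g_3,u_4)+\tfrac12(\partial_sA\,G_3,G_3)+(\partial_sI_*,G_3).
\end{equation}
This identity no longer contains $F_4$. It is a rearrangement of the energy identity for the linear wave equation solved by $u_3\in C^0(H^1)\cap C^1(L^2)$, and is justified by mollification in $s$.

By the bounds on $\|G_1\|_\infty$ and $\|G_2\|_4$, the last two terms of \eqref{eq:dE} are $\la\eps^3\omega^7$. We call an error of this size \emph{admissible}. The first two terms are multiples of $\{i;4-i,3\}$ with $i=1,3$. Insert $F_j=\Lambda(\nabla v_j)+\Xi_j$ and use the $L^\infty$ bounds on $\nabla v_3$, $S_1$ and $F_1$. Up to an admissible error,
\[
\{i;4-i,3\}=(S_i,\widehat Q),\qquad Q=\nabla v_{4-i}\odot\nabla v_3 .
\]
By Lemmas~\ref{lem:null} and~\ref{lem:basic},
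\[
\|\Phi Q\|\la\eps^2\omega^{6-i},\qquad\|Q\|\la\eps^2\omega^{7-i}/\mu,\qquad\|\nabla Q\|\la\eps^2\omega^{7-i}.
\]
We apply \eqref{eq:memb}, differentiated $i$ times with $Q$ frozen. The terms with $r^1_i$ and $r^2_i$ are admissible. For $i=1$ so is $(u_3-g_1,\Phi Q)$. For $i=3$ we write
\[
(u_5-g_3,\Phi Q)=\frac d{ds}(u_4,\Phi Q)-(u_4,\Phi\partial_sQ)-(g_3,\Phi Q).
\]
The middle term is admissible, because
\[
\|\Phi\partial_sQ\|\la\|v_2\|\|\nabla^2v_3\|+\|v_4\|\|\nabla^2v_1\|\ls\eps^2\omega^4.
\]
The time integrals of the other two terms are $\la\eps^3\omega^6$.

It remains to estimate $(\sigma_i,Q)$. The in-plane components of $w$ contribute $\la\eps^2\omega^i$ to $\|\sigma_i\|$, since $\|\nabla w'_l\|\ls\|\Xi_l\|$. This gives an admissible error. The rest of $\sigma_i$ is a sum of terms $P(\nabla v_k\odot\nabla v_l)$ with $k+l=i$. For $k,l\ge1$ they are $\ls\eps^2\omega^{i-1}\eta^2$ in $L^2$, by \eqref{eq:L4}. For $k=0$ the same bound follows from \eqref{eq:L4} and the null structure:
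\[
P(\nabla v\odot\nabla v_i)=-P(v_i\nabla^2\Delta_\mu v)+P\big(\nabla(1-\Delta_\mu)v\odot\nabla v_i\big).
\]
Also $\|Q\|\ls\eps^2\omega^{6-i}\eta^2$ by \eqref{eq:L4}. So these terms contribute $\ls\eps^4\omega^5\eta^4$.

We integrate \eqref{eq:dE} and use \eqref{eq:equiv}, \eqref{eq:par}, Lemmas~\ref{lem:basic}(b) and~\ref{lem:eta}, and $\int|(g_3,u_4)|\,ds\le MK\eps^2\omega^6$. On $[0,s_1]$ this yields
\[
\|(u_4,G_3)\|^2\le\Big[C_MK+C_K\big(C_*^{-1/2}+C_*^2\ell^C(h^{\delta/2}+\eps)\big)\Big]\eps^2\omega^6,
\]
with $C_K$ independent of $C_*$, $h$ and $T$. For $C_*$ large and then $h$ small, the bracket is at most $2C_MK$.

Next we interpolate between this bound and \eqref{eq:E0}, by Taylor's formula for $(u_1,G)$. For $s\ge\omega^{-1}$ we use the interval $[s-\omega^{-1},s]$, and for $s\le\omega^{-1}$ we expand at $0$ and use \eqref{eq:prep}. Together with Lemma~\ref{lem:basic}(b) we obtain
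\[
\|(u_{j+1},G_j,e(u_j))\|\le C_M\sqrt K\,\eps\omega^j,\qquad j=1,2,3 .
\]
If $K$ was chosen large in terms of $C_M$, this is \eqref{eq:boot} with $K/2$. So \eqref{eq:boot} holds for $s\le s_*$ as long as the solution exists. By the last assertion of Lemma~\ref{lem:basic} and Theorem~\ref{thm:local}, $T_h>T$. Undoing the scaling gives the stated estimate.

For the last claim of the theorem take $T=h^{-\kappa}$. Condition \eqref{eq:T} holds for some $\delta>0$ and small $h$ if
\[
\kappa<1+\theta\qquad\text{and}\qquad(1+1/\beta)\kappa<1+\theta+2\theta/\beta+2\min(\theta,0).
\]
Put $\beta=\frac12$ in general, and let $\beta\to1$ for convex materials.
\end{proof}

\appendix
\section{Local Existence for Fixed $h>0$}

We use the following form of Koch's theorem \cite{Koch}. Its application to the periodic plate, with the regularity of the force assumed here, is given in \cite[Theorem 3.2 and Appendix A]{AMM}.

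\begin{theorem}\label{thm:local}
Under the standing assumptions of Section~\ref{sec:results}, problem \eqref{eq:main} has a unique maximal solution $u_h\in\bigcap_{j=0}^4C^j([0,T_h);H^{4-j}(\Omega))$ with $|\nabla_hu_h|<2r_0$. If $T_h<\infty$, then
\[
\sup_{t<T_h}\|\nabla_hu_h(t)\|_{L^\infty}=2r_0\qquad\text{or}\qquad\int_0^{T_h}\|\nabla_{x,t}^2u_h\|_{L^\infty}\,dt=\infty .
\]
\end{theorem}

In \cite{AMM} the gradient is confined to a smaller, $h$-dependent neighbourhood of $0$. The neighbourhood enters only through the smoothness of $W$ and Koch's coercivity hypothesis, which is a G\aa rding inequality. If $|F-I|\le2r_0$ and $r_0$ is small, then \eqref{eq:korn2} gives
\[
(D^2W(F)\nabla z,\nabla z)\ge c\|e(z)\|^2-Cr_0\|\nabla z\|^2\ge c'\|\nabla z\|^2-C\|z\|^2\qquad\text{on }\Sigma .
\]
So the fixed ball of radius $2r_0$ is admissible.

\end{document}
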